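\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\I}{{\rm i}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\ep}{\varepsilon}

\title{A short derivation of the distributions related to tilings of non-convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Adler and van Moerbeke computed the one-level and two-level distributions of the discrete tacnode process, which describes lozenge tilings of a large hexagon between two opposite cuts. We give a short proof of their theorem, constants included, by evaluating the correlation determinant on all the intermediate levels at once. The same computation gives the Gibbs property and the joint distributions which their paper left open.
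\end{abstract}

\section{The discrete tacnode process and the main result}

A random lozenge tiling of a large polygon separates into frozen and liquid regions. Where the liquid region touches a side of a hexagon, the tiles of one type interlace and fluctuate like the eigenvalues of the principal minors of a GUE matrix \cite{JN}. Given the spectrum of the matrix, the spectra of its minors are uniformly distributed, subject to interlacing \cite{Bar}. Two such interlacing systems can interact, as they do for overlapping Aztec diamonds \cite{ACJvM,AvM0}.

Adler, Johansson and van Moerbeke \cite{AJvM1,AJvM2} studied this interaction for a hexagon with cuts in two opposite sides, and found the \emph{discrete tacnode kernel}. It also governs skew-Aztec rectangles \cite{AJvM3}; see \cite{AvM2} for a survey and \cite{AvM3} for recent asymptotics. The corresponding distributions of the tiles along one line and along two lines were partly announced in \cite{AJvM2}, and were established by Adler and van Moerbeke in \cite[Theorem 1.2]{AvM}. That theorem is the subject of this paper.

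The two cuts determine an oblique strip of width $\rho\ge0$. The lattice lines parallel to it are called \emph{levels}. They are labelled by $\tau\in\BZ$, so that the strip is $0\le\tau\le\rho$. Tiles of one type, the blue ones, are recorded by dots on the levels, and each level of the strip has $r\ge 0$ dots. The polygon and the size $d$ of the cuts tend to infinity with $r$ and $\rho$ fixed, and positions along a level are measured on the scale $\sqrt d$. One further parameter $\beta\in\BR$ survives in the limit. As in \cite{AvM}, we write the coordinate of \cite{AJvM2} as $\theta=-2x$.

Let $\Gamma_0$ be a counterclockwise circle centred at $0$, and let $L$ be an upward vertical line to its right. Put
\[
\Delta_n(\bx)=\det(x_i^{j-1})_{i,j=1}^n,\qquad
d\nu(w)=\frac{e^{2w^2+\beta w}}{w^{\rho}}\,\frac{dw}{2\pi\I},
\]
and let $\BH^m(z)=\one_{z\ge0}\,z^{m-1}/(m-1)!$ for $m\geq1$, with $\BH^m=0$ for $m\le0$. Define
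\begin{equation}\label{Theta}
\begin{aligned}
\Theta_r(u,v)&=\int_{L^r}\Delta_r^2(w)\prod_{j=1}^r\frac{v-w_j}{u-w_j}\,d\nu(w_j),\\
\Theta^\pm_{n}(u,v)&=\int_{L^n}\Delta_n^2(w)\prod_{j=1}^n\bigl((u-w_j)(v-w_j)\bigr)^{\pm1}d\nu(w_j).
\end{aligned}
\end{equation}
Empty products and determinants equal $1$, and $r\Theta^+_{r-1}$ means $0$ if $r=0$. Our starting point is the same as that of \cite{AvM}.

\begin{proposition}[Adler, Johansson, van Moerbeke \cite{AJvM1,AJvM2}]\label{PropK}
The blue dots form a determinantal process. In the scaling limit of \cite[Theorem 1.2]{AJvM2}, and up to conjugation, its correlation kernel with respect to the measure $2\,dx$ on each level is
\begin{equation}\label{K}
K(\tau,x;\sigma,y)=-\BH^{\tau-\sigma}(2(x-y))+K_1+K_2+K_3+K_4,
\end{equation}
where
\begin{align*}
K_1&=\oint_{\Gamma_0}\!\frac{du}{2\pi\I}\int_L\frac{dv}{2\pi\I}\,
\frac{v^{\sigma-\rho}\,e^{v^2-2yv}}{u^{\tau-\rho}\,e^{u^2-2xu}}\,
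\frac{\Theta_r(u,v)}{(v-u)\,\Theta_r(0,0)},\\
K_2&=\int_{L}\frac{du}{2\pi\I}\int_L\frac{dv}{2\pi\I}\,
\frac{v^{\sigma-\rho}\,e^{v^2-2yv}}{u^{\tau}\,e^{-u^2-(2x+\beta)u}}\,
\frac{r\,\Theta^+_{r-1}(u,v)}{\Theta_r(0,0)},\\
K_3&=\oint_{\Gamma_0}\!\frac{du}{2\pi\I}\int_L\frac{dv}{2\pi\I}\,
\frac{u^{\sigma}\,e^{v^2+(2x+\beta)v}}{v^{\tau}\,e^{u^2+(2y+\beta)u}}\,
\frac{\Theta_r(u,v)}{(v-u)\,\Theta_r(0,0)},\\
K_4&=-\oint_{\Gamma_0}\!\frac{du}{2\pi\I}\oint_{\Gamma_0}\!\frac{dv}{2\pi\I}\,
\frac{v^{\sigma}\,e^{-v^2-(2y+\beta)v}}{u^{\tau-\rho}\,e^{u^2-2xu}}\,
\frac{\Theta^-_{r+1}(u,v)}{(r+1)\,\Theta_r(0,0)}.
\end{align*}
The kernel has the symmetry
\begin{equation}\label{invol}
K(\tau,x;\sigma,y)=K(\rho-\sigma,-y-\tfrac\beta2;\,\rho-\tau,-x-\tfrac\beta2).
\end{equation}
\end{proposition}

All probabilities below refer to this limiting process. Set $m_\tau=\max(\tau-\rho,0)$. The number of dots on level $\tau$ is
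\begin{equation}\label{n}
n_\tau=r+m_\tau\quad(\tau\ge0),\qquad n_\tau=n_{\rho-\tau}\quad(\tau<0).
\end{equation}
This count is quoted from \cite{AJvM2} in \cite{AvM}; for completeness we check it at the end of Section 2. We list the dots on level $\tau$ as $\bz^{(\tau)}=(z^{(\tau)}_1>\dots>z^{(\tau)}_{n_\tau})$. For $\bx\in\BR^n$ and $\by\in\BR^n$ or $\BR^{n+1}$, the interlacing $\bx\prec\by$ means $y_1\ge x_1\ge y_2\ge x_2\ge\cdots$. For $0\le a<b$, consider the polytope
\[
\mathcal C(a,\bx;b,\by)=\{(\bz^{(a+1)},\dots,\bz^{(b-1)}):\ \bx\prec\bz^{(a+1)}\prec\dots\prec\bz^{(b-1)}\prec\by\}.
\]
When $b=a+1$, its volume is understood to be $\one_{\bx\prec\by}$.

To state the theorem, define functions $\Phi_n$, $n\in\BZ$, and an $r\times r$ matrix $\tG$ by
\begin{equation}\label{Phi}
\Phi_n(x)=\int_L\frac{e^{v^2+2xv}}{v^{n+1}}\frac{dv}{2\pi\I},\qquad
\frac{r\,\Theta^+_{r-1}(u,v)}{\Theta_r(0,0)}=\sum_{k,\ell=0}^{r-1}\tG_{k\ell}\,v^ku^\ell .
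\end{equation}
This is the matrix $\tG^{(r-1)}$ of \cite{AvM}. For $\tau\ge0$ and $\bx,\by\in\BR^{n_\tau}$, let
\begin{align*}
\tD_\tau(\bx)&=\det\bigl(1,x_i,\dots,x_i^{m_\tau-1},\Phi_{\tau-1}(x_i),\dots,\Phi_{\tau-r}(x_i)\bigr)_{1\le i\le n_\tau},\\
A_\tau(\bx)&=\det\tG\;\Bigl(\prod_{j=0}^{m_\tau-1}\frac{2^j}{j!}\Bigr)\,\tD_\tau(\bx+\tfrac\beta2),\\
B_\tau(\by)&=\begin{cases}
\tD_{\rho-\tau}(-\by),&0\le\tau\le\rho,\\[1mm]
\displaystyle\Delta_{n_\tau}(\by)\prod_{i=1}^{n_\tau}\frac{e^{-y_i^2}}{2\sqrt\pi},&\tau\ge\rho .
\end{cases}
\end{align*}
The monomial columns are absent if $m_\tau=0$, and shifts and signs act on each coordinate. Finally, with $\ep_\tau=(-1)^{n_\tau(n_\tau-1)/2}$, put
\begin{equation}\label{D}
D(a,\bx;b,\by)=\ep_a\ep_b\,2^{n_a+n_{a+1}+\dots+n_b}\,A_a(\bx)\,B_b(\by).
\end{equation}
Write $p_{a,b}$ for the joint density of $\bz^{(a)},\bz^{(a+1)},\dots,\bz^{(b)}$. For $\bz\in\BR^n$, write $\bz^*=(-z_n-\frac\beta2,\dots,-z_1-\frac\beta2)$.

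\begin{theorem}\label{Main}
For all $0\le a\le b$,
\begin{equation}\label{all}
p_{a,b}=D(a,\bz^{(a)};b,\bz^{(b)})\,\one_{\bz^{(a)}\prec\dots\prec\bz^{(b)}}.
\end{equation}
In particular, for $\tau\ge0$ and $0\le a<b$,
\begin{equation}\label{two}
\begin{aligned}
\BP(\bz^{(\tau)}\in d\bx)&=D(\tau,\bx;\tau,\bx)\,d\bx,\\
\BP(\bz^{(a)}\in d\bx,\ \bz^{(b)}\in d\by)&=D(a,\bx;b,\by)\,\mathrm{Vol}\,\mathcal C(a,\bx;b,\by)\,d\bx\,d\by .
\end{aligned}
\end{equation}
For $a\le b\le0$, the distributions are obtained from these by reflection:
\begin{equation}\label{refl}
p_{a,b}(\bz^{(a)},\dots,\bz^{(b)})=p_{\rho-b,\rho-a}(\bz^{(b)*},\dots,\bz^{(a)*}).
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{AvM} consists of (\ref{two}) and its reflection, with the two levels restricted to $b\le\rho$ or to $a>\rho$. We check in Section 5 that the constants agree. Formula (\ref{all}) also contains the Gibbs property \cite[Corollary 1.3]{AvM}, which was obtained there separately, from the discrete model. The remaining positions of $a$ and $b$ are covered by the following by-product of the proof.

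\begin{corollary}\label{Cor}
For $a<0\le b$, define $D$ by (\ref{D}) with
\[
A_a(\bx)=\ep_0\det\tG\;\Delta_{n_a}(\bx)\prod_{i=1}^{n_a}\frac{e^{-(x_i+\beta/2)^2}}{2\sqrt\pi}.
\]
Then
\[
p_{a,b}=D(a,\bz^{(a)};b,\bz^{(b)})\,\one_{\bz^{(a)}\succ\dots\succ\bz^{(0)}\prec\dots\prec\bz^{(b)}}.
\]
The joint density of levels $a$ and $b$ is therefore $D$ times the volume of the polytope defined by these inequalities.
\end{corollary}

\noindent\emph{Remark 1.} The cases $0\le a<\rho<b$ and $a<0<b$ are posed as open in \cite[Remark 1]{AvM}. For overlapping Aztec diamonds, which correspond to $\rho=r$, a two-sided formula like that of Corollary \ref{Cor} is given in \cite{AvM0}.

\medskip
\noindent\emph{Remark 2.} From \cite{AvM} we keep the plan of separating the variables in the kernel and writing the correlation matrix as a product of two square matrices. There, the Heaviside term is interpolated by Hermite polynomials, and the coefficients are found by Cramer's rule. Their determinant is reduced by a higher Fay identity, and then compared with a separately proved formula for $\mathrm{Vol}\,\mathcal C$. This is done once inside the strip and once outside it. Two changes remove all of these steps. We leave the Heaviside term as it is, as a set of columns of the first factor. We also keep the intermediate levels, so that only the step function $\BH^1$ contributes and the volume appears through its definition.

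\medskip
\noindent\emph{Remark 3.} The argument runs in the direction opposite to the Eynard--Mehta theorem \cite{EM,BR} and its version for interlacing arrays \cite{BFPS}, which pass from a product of determinants to a kernel. We do not use these results. For other processes, a Gibbs property was deduced directly from the kernel by Borodin and Shlosman \cite{BS}.

\section{The finite-rank part of the kernel}

Split the kernel as $K=E+(K_1+K_2)$. If $\sigma\ge0$, the integrand of $K_3$ is holomorphic in $u$ inside $\Gamma_0$, and that of $K_4$ is holomorphic in $v$ inside $\Gamma_0$. So $E$ reduces to the Heaviside term, and
\begin{equation}\label{E}
E(\tau,x;\sigma,y)=\begin{cases}0,&\tau\le\sigma,\\ -\one_{y\le x},&\tau=\sigma+1,\end{cases}
\qquad\text{for }\sigma\ge0 .
\end{equation}
No other value of $E$ will be needed.

Define polynomials $h_j$ by $e^{-u^2+2xu}=\sum_jh_j(x)u^j$. Thus $h_j=0$ for $j<0$, and $h_j$ has leading term $2^jx^j/j!$ for $j\ge0$. Let $I_\tau=\{-m_\tau,\dots,r-1\}$, always listed in increasing order. For $\tau\ge0$, this set has $n_\tau$ elements.

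\begin{lemma}\label{LemRank}
For all $\tau,\sigma\in\BZ$,
\[
K_1+K_2=\sum_{k<r}f_k(\tau,x)\,g_k(\sigma,y),\qquad g_k(\sigma,y)=\Phi_{\rho-\sigma-k-1}(-y),
\]
where
\[
f_k(\tau,x)=\begin{cases}
h_{\tau-\rho+k}(x),&k<0,\\[1mm]
q_{k,\tau}(x)+\sum_{\ell=0}^{r-1}\tG_{k\ell}\,\Phi_{\tau-\ell-1}(x+\frac\beta2),&0\le k<r,
\end{cases}
\]
and $q_{k,\tau}$ is a polynomial of degree less than $m_\tau$ (zero if $m_\tau=0$). In particular,
\begin{equation}\label{supp}
f_k(\tau,\cdot)=0\ \text{ for }k<-m_\tau,\qquad f_{-m_\tau}(\tau,\cdot)=1\ \text{ for }\tau>\rho.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Theta}), $\Theta_r(u,v)$ is a polynomial in $v$ of degree at most $r$, with coefficients holomorphic for $u$ to the left of $L$. Moreover $\Theta_r(u,u)=\Theta_r(0,0)$. Hence, for $u\in\Gamma_0$ and $v\in L$,
\[
\frac{\Theta_r(u,v)}{(v-u)\Theta_r(0,0)}=\frac1{v-u}+\sum_{k=0}^{r-1}c_k(u)v^k
=\sum_{k<0}u^{-k-1}v^k+\sum_{k=0}^{r-1}c_k(u)v^k,
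\]
with $c_k$ holomorphic to the left of $L$. The series converges uniformly. Insert it in $K_1$, insert (\ref{Phi}) in $K_2$, and integrate over $u$.

In $K_1$, the coefficient of $v^k$ becomes $h_{\tau-\rho+k}(x)$ for $k<0$. For $k\ge0$ it becomes the residue at $0$ of $u^{\rho-\tau}c_k(u)e^{-u^2+2xu}$. This is a linear combination $q_{k,\tau}$ of the $h_j$ with $j<\tau-\rho$. In $K_2$, the coefficient of $v^k$ becomes $\sum_\ell\tG_{k\ell}\Phi_{\tau-\ell-1}(x+\frac\beta2)$. Only finitely many powers $v^k$ remain, and integrating $v^k$ against $v^{\sigma-\rho}e^{v^2-2yv}\,dv/2\pi\I$ gives $g_k(\sigma,y)$.
\end{proof}

\begin{lemma}\label{LemAB}
For $\tau\ge0$, with rows $1\le i\le n_\tau$ and columns $k\in I_\tau$,
\[
\det\bigl(f_k(\tau,x_i)\bigr)=A_\tau(\bx),\qquad \det\bigl(g_k(\tau,y_i)\bigr)=B_\tau(\by).
\]
\end{lemma}

\begin{proof}
The first matrix begins with the columns $h_0,\dots,h_{m_\tau-1}$. Column operations remove the $q_{k,\tau}$ and replace $h_j(x)$ by $2^j(x+\frac\beta2)^j/j!$. Taking $\det\tG$ out of the last $r$ columns gives $A_\tau$.

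For $\tau\le\rho$, the second determinant is $\tD_{\rho-\tau}(-\by)$ by definition. For $\tau\ge\rho$, its columns are, for $j=0,\dots,n_\tau-1$,
\begin{equation}\label{Rod}
\Phi_{-1-j}(-y)=\Bigl(-\frac12\frac{d}{dy}\Bigr)^j\frac{e^{-y^2}}{2\sqrt\pi}
=(y^j+\text{lower powers})\,\frac{e^{-y^2}}{2\sqrt\pi},
\end{equation}
which gives the Vandermonde form of $B_\tau$.
\end{proof}

\noindent\emph{Remark (the number of dots).} The count (\ref{n}) can be read off from the kernel. By (\ref{invol}) we may take $\tau\ge0$. On level $\tau$ the kernel has rank at most $n_\tau$, so the correlation function of order $n_\tau+1$ vanishes and there are at most $n_\tau$ dots. Their mean number is $\sum_{k\in I_\tau}2\int_\BR f_kg_k\,dx$. Integration by parts with (\ref{Rod}) shows that each of the $m_\tau$ negative indices contributes $1$, and that the $q_{k,\tau}$ contribute $0$. By Parseval's formula along $L$, the remaining terms contribute
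\[
\sum_{k,\ell}\tG_{k\ell}\int_Lw^{k+\ell}d\nu(w)=\frac{r}{\Theta_r(0,0)}\int_L\Theta^+_{r-1}(w,w)\,d\nu(w)=r .
\]
So the mean is $n_\tau$, and there are exactly $n_\tau$ dots almost surely.

\section{Interlacing as a determinant}

Since we compute densities, we assume from now on that all coordinates are distinct. The following identity is well known; see \cite{War,BFPS}.

\begin{lemma}\label{LemInt}
Let $\bx\in\BR^n$ and $\by$ have decreasing coordinates. Then
\[
\one_{\bx\prec\by}=\begin{cases}
\det(\one_{x_1\le y_i},\dots,\one_{x_n\le y_i})_{1\le i\le n},&\by\in\BR^n,\\
\det(\one_{x_1\le y_i},\dots,\one_{x_n\le y_i},1)_{1\le i\le n+1},&\by\in\BR^{n+1}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Row $i$ of the first matrix consists of zeros followed by $t_i$ ones, where $n\ge t_1\ge\dots\ge t_n\ge0$. The determinant vanishes unless the $t_i$ are distinct and positive, that is, unless $t_i=n+1-i$ for all $i$. This condition says exactly that $\bx\prec\by$, and it makes the matrix unitriangular. The second case follows from the first by adjoining a point $x_{n+1}$ below all the others.
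\end{proof}

\section{Factoring the correlation determinant}

Fix $a\in\BZ$. For $b\ge a$, let $S_b$ be the list of points $(\tau,z_i^{(\tau)})$ with $a\le\tau\le b$ and $1\le i\le n_\tau$, ordered by $\tau$ and then by $i$. Let $S_{a-1}$ be empty. Each level has exactly $n_\tau$ dots, so the joint density is the correlation function at $S_b$:
\begin{equation}\label{pM}
p_{a,b}=2^{n_a+\dots+n_b}\det M_b,\qquad M_b=\bigl(K(P;Q)\bigr)_{P,Q\in S_b}.
\end{equation}
For $b\ge\max(a,0)$, introduce the matrix
\[
N_b=\Bigl(\ \bigl(E(P;Q)\bigr)_{P\in S_b,\,Q\in S_{b-1}}\ \Big|\ \bigl(f_k(P)\bigr)_{P\in S_b,\,k\in I_b}\ \Bigr).
\]
It is square, because $I_b$ has one element for each dot on level $b$.

\begin{proposition}\label{PropFac}
For $b\ge\max(a,0)$,
\begin{equation}\label{fac}
\det M_b=B_b(\bz^{(b)})\,\det N_b .
\end{equation}
For $b>\max(a,0)$,
\begin{equation}\label{rec}
\det N_b=\ep_{b-1}\ep_b\,\one_{\bz^{(b-1)}\prec\bz^{(b)}}\,\det N_{b-1}.
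\end{equation}
\end{proposition}

\begin{proof}
For $P,Q\in S_b$, Lemma \ref{LemRank} gives
\[
K(P;Q)=E(P;Q)+\sum_{k\in I_b}f_k(P)g_k(Q).
\]
By (\ref{E}), $E(P;Q)=0$ if $Q$ is on level $b$. Therefore
\[
M_b=N_b\begin{pmatrix}\mathrm{Id}&0\\ G'&G\end{pmatrix},\qquad
(G'\,|\,G)=\bigl(g_k(Q)\bigr)_{k\in I_b,\,Q\in S_b},
\]
where $G$ is the square block belonging to level $b$. Lemma \ref{LemAB} gives $\det G=B_b(\bz^{(b)})$, and (\ref{fac}) follows.

For (\ref{rec}), take the columns of $N_b$ indexed by the dots on level $b-1$. If $b>\rho$, take also the next column, which is $k=-m_b$. These are $n_b$ adjacent columns, and by (\ref{E}) and (\ref{supp}) they vanish outside the $n_b$ rows of level $b$. Deleting these rows and columns leaves $N_{b-1}$. In other words,
\[
N_b=\begin{pmatrix}E'&0&F'\\ *&J&*\end{pmatrix},\qquad N_{b-1}=(E'\,|\,F'),
\]
where $J$ is $n_b\times n_b$ and $F'$ has $n_{b-1}$ columns. Hence
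\[
\det N_b=(-1)^{n_{b-1}n_b}\det J\,\det N_{b-1}.
\]
Again by (\ref{E}) and (\ref{supp}), $J$ is the matrix of Lemma \ref{LemInt} for $\bx=\bz^{(b-1)}$ and $\by=\bz^{(b)}$, with its first $n_{b-1}$ columns negated. So $\det J=(-1)^{n_{b-1}}\one_{\bz^{(b-1)}\prec\bz^{(b)}}$. The total sign $(-1)^{n_{b-1}(n_b+1)}$ is $1$ if $n_b=n_{b-1}$, and is $(-1)^{n_{b-1}}$ if $n_b=n_{b-1}+1$. In both cases it equals $\ep_{b-1}\ep_b$.
\end{proof}

\section{Proofs of Theorem \ref{Main} and its corollary}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $0\le a\le b$. By Lemma \ref{LemAB}, $\det N_a=A_a(\bz^{(a)})$. Applying (\ref{fac}) and then (\ref{rec}) repeatedly, we get
\[
\det M_b=\ep_a\ep_b\,A_a(\bz^{(a)})\,B_b(\bz^{(b)})\,\one_{\bz^{(a)}\prec\dots\prec\bz^{(b)}}.
\]
With (\ref{pM}), this is (\ref{all}). The case $a=b$ is the first formula of (\ref{two}). The second follows by integrating over the intermediate levels, on which $D$ does not depend. Finally, (\ref{invol}) says that the reflection $(\tau,x)\mapsto(\rho-\tau,-x-\frac\beta2)$ transposes every correlation matrix, which gives (\ref{refl}).
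\end{proof}

\noindent\emph{The constants of \cite{AvM}.} For $0\le a\le b\le\rho$, every $n_\tau$ in (\ref{D}) equals $r$, so
\[
D(a,\bx;b,\by)=2^{r(b-a+1)}\det\tG\;\tD_a(\bx+\tfrac\beta2)\,\tD_{\rho-b}(-\by).
\]
For $\rho\le a\le b$, the total power of $2$ in (\ref{D}) is
\[
\sum_{\tau=a}^{b-1}n_\tau+\binom{m_a}2=r(n_b-n_a)+\binom{m_b}2,
\]
so
\begin{align*}
D(a,\bx;b,\by)={}&\ep_a\ep_b\,\frac{2^{r(n_b-n_a)}\sqrt2^{\,(n_b-r)(n_b-r-1)}}{\prod_{j=0}^{n_a-r-1}j!}\,\det\tG\\
&\times\tD_a(\bx+\tfrac\beta2)\,\Delta_{n_b}(\by)\prod_{i=1}^{n_b}\frac{e^{-y_i^2}}{\sqrt\pi}.
\end{align*}
These are the two expressions for $D$ in \cite{AvM}, with the constants denoted there by $C'_{a,b,r}$ and $C_{a,b,r}$.

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $a<0$. Reversing the order of $r$ rows gives $A_\rho(\bz^*)=\ep_0\det\tG\,B_0(\bz)$. Since $\Delta_n(\bx^*)=\Delta_n(\bx)$, we also have $A_a(\bx)=\ep_0\det\tG\,B_{\rho-a}(\bx^*)$. Reflection preserves interlacing between vectors of lengths $n$ and $n+1$. So (\ref{refl}) and (\ref{all}) give
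\[
\det M_0=\ep_a\ep_0\,A_a(\bz^{(a)})\,B_0(\bz^{(0)})\,\one_{\bz^{(a)}\succ\dots\succ\bz^{(0)}}.
\]
The function $B_0$ is analytic. It is not identically zero, being a factor of the probability density $p_{0,0}$, and so it is nonzero almost everywhere. Comparing with (\ref{fac}), we obtain, almost everywhere,
\[
\det N_0=\ep_a\ep_0\,A_a(\bz^{(a)})\,\one_{\bz^{(a)}\succ\dots\succ\bz^{(0)}}.
\]
Now apply (\ref{rec}) for the levels $1,\dots,b$, and then (\ref{fac}) and (\ref{pM}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJvM} M. Adler, S. Chhita, K. Johansson and P. van Moerbeke, \emph{Tacnode GUE-minor processes and double Aztec diamonds}, Probab. Theory Related Fields \textbf{162} (2015), 275--325.

\bibitem{AJvM1} M. Adler, K. Johansson and P. van Moerbeke, \emph{Tilings of non-convex polygons, skew-Young tableaux and determinantal processes}, Comm. Math. Phys. \textbf{364} (2018), 287--342.

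\bibitem{AJvM2} M. Adler, K. Johansson and P. van Moerbeke, \emph{Lozenge tilings of hexagons with cuts and asymptotic fluctuations: a new universality class}, Math. Phys. Anal. Geom. \textbf{21} (2018); arXiv:1706.01055.

\bibitem{AJvM3} M. Adler, K. Johansson and P. van Moerbeke, \emph{A singular Toeplitz determinant and the discrete tacnode kernel for skew-Aztec rectangles}, Ann. Appl. Probab. \textbf{32} (2022); arXiv:1912.02511.

\bibitem{AvM0} M. Adler and P. van Moerbeke, \emph{Coupled GUE-minor processes}, Int. Math. Res. Not. (2015); arXiv:1312.3859.

\bibitem{AvM} M. Adler and P. van Moerbeke, \emph{Probability distributions related to tilings of non-convex polygons}, J. Math. Phys. \textbf{59} (2018), 091418; arXiv:1810.04692.

\bibitem{AvM2} M. Adler and P. van Moerbeke, \emph{Double interlacing in random tiling models}, J. Math. Phys. \textbf{64} (2023); arXiv:2302.11398.

\bibitem{AvM3} M. Adler and P. van Moerbeke, \emph{Transversal cusp-Airy versus cusp-Airy for lozenge tilings}, arXiv:2601.19685.

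\bibitem{Bar} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields \textbf{119} (2001), 256--274.

\bibitem{BFPS} A. Borodin, P. L. Ferrari, M. Pr\"ahofer and T. Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080.

\bibitem{BR} A. Borodin and E. M. Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{BS} A. Borodin and S. Shlosman, \emph{Gibbs ensembles of nonintersecting paths}, Comm. Math. Phys. \textbf{293} (2010), 145--170.

\bibitem{EM} B. Eynard and M. L. Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

\bibitem{JN} K. Johansson and E. Nordenstam, \emph{Eigenvalues of GUE minors}, Electron. J. Probab. \textbf{11} (2006), 1342--1371.

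\bibitem{War} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
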